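\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotically perfect covering codes in Johnson graphs and for arbitrary local moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Johnson graphs $J(n,w)$ have no nontrivial perfect codes. We prove that, for every fixed radius, they have covering codes of density $1+o(1)$ as $\min(w,n-w)\to\infty$. In particular, the domination number of $J(n,w)$ is $(1+o(1))\binom nw/(w(n-w))$. This follows from a general theorem: every regular system of local moves of a fixed size, in which no coordinate takes part in a noticeable share of the moves, admits an almost perfect code. The proof reduces the general case to the recently settled case of binary Hamming balls.
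\end{abstract}

\section{Introduction}

Let $G$ be a graph with vertex set $V$ in which all balls of radius $e$ have the same size $\Phi_e$. A set $C\subseteq V$ is an {\it $e$-covering code} if every vertex is within distance $e$ of $C$. Its {\it density} is $|C|\Phi_e/|V|$. The density is at least $1$, and a code of density $1$ is called {\it perfect}.

We identify binary vectors of length $n$ with subsets of $[n]=\{1,\dots,n\}$ and write $\oplus$ for the symmetric difference. In the {\it Hamming graph} $H(n)$, subsets $x$ and $y$ are adjacent if $|x\oplus y|=1$. In the {\it Johnson graph} $J(n,w)$, $w$-subsets $x$ and $y$ are adjacent if $|x\oplus y|=2$. A ball in $J(n,w)$ has size
$$\Phi_e(n,w)=\sum_{i=0}^e\binom wi\binom{n-w}i.$$

Delsarte \cite{Del} conjectured in 1973 that Johnson graphs have no nontrivial perfect codes. This problem was one of the motivations of Vorob'ev, Mogilnykh and Valyuzhenich \cite{VMV} for studying supports of eigenfunctions of $J(n,w)$. The conjecture was proved in 2026 by Etzion, Zhang and Zhong \cite{EZZ}. Their proof is arithmetic, and it leaves open how close to perfect a code can be.

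The greedy algorithm gives covering codes of density at most $1+\ln\Phi_e$, see \cite{Lov}. For bounds on constant weight covering codes we refer to \cite{EWZ}, and for recent work on the case $e=1$, the domination number of $J(n,w)$, to \cite{CDT,LO}. If elements may only be deleted, one obtains Tur\'an systems. Pikhurko \cite{Pik} constructed these within a constant factor of the counting bound, see also \cite{GKPW}. For $H(n)$ the least density tends to $1$. This was shown for $e=1$ in \cite{KP}, and for every fixed $e$ in the recent preprint \cite{Bin}.

We prove that for fixed $e$ the least density of an $e$-covering code in $J(n,w)$ tends to $1$ as $\min(w,n-w)\to\infty$, with no other relation between $n$ and $w$. We also show that this condition is necessary (Theorem \ref{johnson} and Corollary \ref{iff}).

The main step, Theorem \ref{main}, uses no symmetry. Consider any collection of moves, each of which changes $r$ coordinates and is allowed or forbidden according to the current values of these coordinates. We construct a random code that contains each vector with probability at most $(1+\eps)/D$. It covers, with probability at least $1-\eps$, each vector that has about $D$ allowed moves, provided that no coordinate occurs in more than a small share of them.

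The result of \cite{Bin} is the only non-elementary fact used in the proofs of Theorems \ref{main} and \ref{johnson}. We select codewords in small portions, as in the nibble method of R\"odl \cite{Rodl}. That method does not apply directly, since the size of a ball is as large as the number of balls through a vertex. The new ingredient is a chain of equivalence relations which, at every stage, splits almost all of a candidate ball into a bounded number of classes. To pass from almost all vertices to all vertices we adapt a recursion from \cite{CEK,KSV}.

\section{Preliminaries}

\subsection{Local rules and binary covering codes}

A {\it local rule of size $r$} on $[n]$ assigns to every $y\subseteq[n]$ a family $M(y)$ of $r$-subsets of $[n]$, so that whether $S\in M(y)$ depends only on $S$ and $y\cap S$. The members of $M(y)$ are the {\it moves} from $y$. A family $C$ of subsets of $[n]$ {\it covers} $y$ if $y\oplus S\in C$ for some $S\in M(y)$. For example, deleting $a$ elements and inserting $b$ new ones is the local rule
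\begin{equation}\label{rule}
M(y)=\{S:\ |S\cap y|=a,\ |S\setminus y|=b\}.
\end{equation}
For a family $H$ of sets, possibly with repetitions, $\deg H$ denotes the largest number of its members that contain a common point.

\begin{theorem}\cite[Theorem 1.2]{Bin}\label{binary}
For every fixed $L\ge1$, the least density of an $L$-covering code in $H(T)$ tends to $1$ as $T\to\infty$.
\end{theorem}

\begin{lemma}\label{decoder}
Let $L\ge r\ge1$ and $\gamma>0$. For every sufficiently large $T$ there are a map $\Delta:2^{[T]}\to2^{[T]}$ and a family $\mathcal G\subseteq2^{[T]}$ such that:
\begin{enumerate}
\item[(a)] $|\mathcal G|\ge(1-\gamma)2^T$;
\item[(b)] if $v\in\mathcal G$, then $|\Delta(v)|=L$ and $\Delta(v\oplus\sigma)=\Delta(v)\setminus\sigma$ for all $\sigma\subseteq\Delta(v)$;
\item[(c)] at most $(1+\gamma)\binom Lr r!\,T^{-r}\,2^T$ sets $v$ satisfy $|\Delta(v)|=L-r$.
\end{enumerate}
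\end{lemma}
\begin{proof}
Take an $L$-covering code $Z$ in $H(T)$ of density $1+o(1)$. Put $\Delta(v)=v\oplus z$, where $z$ is a codeword nearest to $v$. Let $\mathcal G$ consist of the sets at distance exactly $L$ from one codeword and at distance more than $L$ from all the others.

Only $o(2^T)$ sets lie in two balls of radius $L$ around codewords, and only $O(|Z|T^{L-1})=o(2^T)$ sets are within distance $L-1$ of $Z$. This gives (a). In (b), the set $v\oplus\sigma$ is at distance $L-|\sigma|$ from $z$. A codeword within this distance of $v\oplus\sigma$ is within distance $L$ of $v$, so it equals $z$. Finally, the number in (c) is at most
$$|Z|\binom T{L-r}=(1+o(1))\,2^T\binom T{L-r}\Big/\binom TL=(1+o(1))\binom Lr r!\,T^{-r}\,2^T.\qedhere$$
\end{proof}

Let $H$ be a nonempty family of $r$-sets, possibly with repetitions, and let $\phi$ map its ground set to a set of size $T\ge r$. We call $\phi$ {\it $\gamma$-balanced for $H$} if every $r$-subset of the target is the image of between $(1-\gamma)r!\,T^{-r}|H|$ and $(1+\gamma)r!\,T^{-r}|H|$ members of $H$.

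\begin{lemma}\label{balanced}
If $\deg H\le\gamma^3r^{-1}T^{-2r}|H|$, then a uniformly random map $\phi$ is $\gamma$-balanced for $H$ with probability at least $1-\gamma$.
\end{lemma}
\begin{proof}
Put $q=r!\,T^{-r}$. The number of members with a given image of size $r$ has mean $q|H|$. Disjoint members have independent images, so its variance is at most $qr|H|\deg H$. There are at most $1/q$ images to consider. By Chebyshev's inequality the probability of failure is at most $r\deg H/(\gamma^2q^2|H|)\le\gamma$.
\end{proof}

\subsection{Nested decoding}\label{nested}

Fix a local rule $M$ of size $r$, a number $\gamma>0$ and an integer $m\ge1$. For $1\le j\le m$ let $L_j,T_j,\Delta_j,\mathcal G_j$ be as in Lemma \ref{decoder}, on a ground set $\Omega_j$ of size $T_j$. Put $\Omega_{m+1}=[n]$, and regard the sets $\Omega_j$ as disjoint. Fix also arbitrary maps $\phi_j:\Omega_{j+1}\to\Omega_j$ and subsets $\zeta_j\subseteq\Omega_j$. They will be chosen at random in Section 3.

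For $c\in\Omega_i$ and $j\le i$, let $\psi_j(c)=\phi_j\phi_{j+1}\cdots\phi_{i-1}(c)\in\Omega_j$, with $\psi_i(c)=c$. The {\it cell} $c\in\Omega_m$ is the set of coordinates $\phi_m^{-1}(c)$, and we write $y_c=y\cap\phi_m^{-1}(c)$.

For $y\subseteq[n]$ put $B_{m+1}(y)=y$, and for $j=m,\dots,1$ define
$$v_j(y)=\zeta_j\oplus\bigoplus_{c\in B_{j+1}(y)}\{\phi_j(c)\},\qquad B_j(y)=\Delta_j(v_j(y)).$$
Call $y$ {\it good} if $v_j(y)\in\mathcal G_j$ for all $j$. Write $B(y)=B_m(y)$, put $R_0(y)=\emptyset$, and define
\begin{align*}
R_\ell(y)&=\{c\in\Omega_m:\ \psi_j(c)\in B_j(y)\text{ for }\ell\le j\le m\}, &&1\le\ell\le m,\\
I_\ell(y)&=B(y)\setminus R_\ell(y), &&0\le\ell\le m.
\end{align*}
Thus $B(y)=I_0(y)\supseteq I_1(y)\supseteq\dots\supseteq I_m(y)=\emptyset$. The set $v_m(y)$ determines whether $y$ is good, and it determines $B_j(y)$, $R_j(y)$ and $I_j(y)$ for $j\le m$.

The cells in $I_\ell$ will be ignored at stage $\ell$ of the construction. Accordingly, we write
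$$y\equiv_\ell y'\quad\text{if }v_m(y)=v_m(y')\text{ and }y_c=y'_c\text{ for all }c\notin I_\ell(y).$$
This is an equivalence relation. Its classes $[y]_\ell$ are called {\it $\ell$-classes}. Every $\ell$-class lies in an $(\ell-1)$-class.

Stage $\ell$ uses only some of the moves. Put $M_{m+1}(y)=M(y)$ and, for $1\le\ell\le m$,
\begin{align*}
M_\ell(y)&=\{S\in M_{\ell+1}(y):\ \psi_\ell(S)\text{ is an $r$-subset of }B_\ell(y)\},\\
N_\ell(y)&=\{S\in M_\ell(y):\ \psi_{\ell-1}(S)\cap B_{\ell-1}(y)=\emptyset\},
\end{align*}
where for $\ell=1$ we mean $N_1(y)=M_1(y)$. Whether $S\in N_\ell(y)$ depends only on $S$, $y\cap S$ and $v_m(y)$. Moreover, $\psi_m(S)\subseteq R_\ell(y)$ for $S\in N_\ell(y)$. Therefore
\begin{equation}\label{same}
y\equiv_\ell y'\ \text{ implies }\ N_j(y)=N_j(y')\text{ for }1\le j\le\ell.
\end{equation}

\begin{lemma}\label{chain}
Let $y$ be good, $S\in N_\ell(y)$ and $x=y\oplus S$. Then $B_j(x)=B_j(y)\setminus\psi_j(S)$ for $\ell\le j\le m$, and
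$$I_\ell(y)\subseteq I_\ell(x),\qquad I_\ell(x)\cup\psi_m(S)\subseteq I_{\ell-1}(y).$$
\end{lemma}
\begin{proof}
Suppose that $j\ge\ell$ and $B_{j+1}(x)=B_{j+1}(y)\oplus\psi_{j+1}(S)$, which is true for $j=m$. Since $\phi_j$ is injective on $\psi_{j+1}(S)$, we have $v_j(x)=v_j(y)\oplus\psi_j(S)$. By Lemma \ref{decoder}(b), $B_j(x)=B_j(y)\setminus\psi_j(S)=B_j(y)\oplus\psi_j(S)$. The first statement follows by downward induction.

It gives $R_\ell(x)\subseteq R_\ell(y)$. Since also $B(y)\setminus B(x)=\psi_m(S)\subseteq R_\ell(y)$, we obtain $I_\ell(y)\subseteq I_\ell(x)$.

The set $I_\ell(x)\cup\psi_m(S)$ lies in $B(y)$, so it remains to show that it misses $R_{\ell-1}(y)$. Let $\ell>1$ and $c\in R_{\ell-1}(y)$. Then $\psi_{\ell-1}(c)\in B_{\ell-1}(y)$, and hence $\psi_{\ell-1}(c)\notin\psi_{\ell-1}(S)$. So $\psi_j(c)\notin\psi_j(S)$ for $\ell\le j\le m$. Thus $c\notin\psi_m(S)$ and $c\in R_\ell(x)$.
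\end{proof}

Let $\eta>0$ and $D\ge1/\eta$. Put
$$\rho_j=\binom{L_j}r r!\,T_j^{-r},\qquad d_\ell=(1+\gamma)^m\rho_\ell\rho_{\ell+1}\cdots\rho_m\,D.$$
For $0\le\ell\le m$, call $y$ {\it $\ell$-admissible} if it is good and
$$|N_j(y)|\le d_j,\qquad\deg N_j(y)\le\eta D\qquad\text{for }1\le j\le\ell.$$
By (\ref{same}), this is a property of the class $[y]_\ell$. For $x\subseteq[n]$ and $1\le\ell\le m$ define
$$F_\ell(x)=\{[y]_{\ell-1}:\ y\text{ is $(\ell-1)$-admissible and }x\oplus y\in N_\ell(y)\}.$$

\begin{lemma}\label{classes}
Let $1\le\ell\le m$.
\begin{enumerate}
\item[(a)] If $y$ is good, then the classes $[y\oplus S]_\ell$, $S\in N_\ell(y)$, are distinct and depend only on $[y]_\ell$.
\item[(b)] $F_\ell(x)$ depends only on $[x]_\ell$.
\item[(c)] $B$ takes distinct values on distinct members of $F_\ell(x)$. These members lie in distinct $0$-classes, and $|F_\ell(x)|\le\binom{T_m}r$.
\item[(d)] Let $y$ be $\ell$-admissible and let $Q$ be a $0$-class. There are at most $\eta D$ moves $S\in N_\ell(y)$ such that some member of $F_\ell(y\oplus S)\setminus\{[y]_{\ell-1}\}$ lies in $Q$.
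\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma \ref{chain} throughout.

(a) If $y\oplus S\equiv_\ell y\oplus S'$, then $\psi_m(S)=B(y)\setminus B(y\oplus S)=\psi_m(S')$. These cells are outside $I_\ell(y\oplus S)$, so $y\oplus S$ and $y\oplus S'$ agree on them. Hence $S=S'$. If $y'\equiv_\ell y$, then $N_\ell(y')=N_\ell(y)$. For $S$ in this family, $y\oplus S$ and $y'\oplus S$ have the same $v_m$ and differ only in cells of $I_\ell(y)\subseteq I_\ell(y\oplus S)$. So they lie in the same $\ell$-class.

(b) Let $x'\equiv_\ell x$, let $y$ be $(\ell-1)$-admissible and let $S=x\oplus y\in N_\ell(y)$. Put $y'=x'\oplus S$. Then $v_m(y')=v_m(y)$, and $y,y'$ differ only in cells of $I_\ell(x)$. These cells belong to $I_{\ell-1}(y)$, so $y'\equiv_{\ell-1}y$. They do not belong to $\psi_m(S)$, so $y'\cap S=y\cap S$ and $S\in N_\ell(y')$. Thus $[y]_{\ell-1}\in F_\ell(x')$. The other inclusion follows by symmetry.

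(c) Let $y=x\oplus S$ and $y'=x\oplus S'$ be as in the definition of $F_\ell(x)$. If $B(y)=B(y')$, then $\psi_m(S)=B(y)\setminus B(x)=\psi_m(S')$. Hence $y$ and $y'$ have the same $v_m$ and differ only in cells of $\psi_m(S)\subseteq I_{\ell-1}(y)$. So $y\equiv_{\ell-1}y'$. The other claims follow because $B$ is constant on $0$-classes and $B(y)$ is obtained from $B(x)$ by adding $r$ cells.

(d) Let $x=y\oplus S$, and let $[y']_{\ell-1}$ be such a member, with $x\oplus y'\in N_\ell(y')$. By (c), $B(y)$ and $B(y')$ are distinct sets of size $L_m$. Let $c$ be the first cell of $B(y)\setminus B(y')$ in some fixed order. It depends only on $y$ and $Q$. Since $c\notin B(y')$, we have $x_c=y'_c$, and $y'_c$ is the same for all members of $Q$. Also $c\notin B(x)$, so $c\in\psi_m(S)$. Thus $S_c=y_c\oplus y'_c$ is a nonempty set that depends only on $y$ and $Q$. All the moves in question therefore share a point, and their number is at most $\deg N_\ell(y)\le\eta D$.
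\end{proof}

\subsection{Selection lemma}\label{selection}

We keep the notation above. Fix $\delta>0$ and put $u_\ell=\exp(-\delta\ell)$. In this subsection and in the proof of Theorem \ref{main}, the symbols $O$ and $o$ refer to $\eta\to0$. They may depend on $r,m,\gamma,\delta,L_j,T_j$ and on the number $t$ below. They are uniform in $n,M,D,\phi_j,\zeta_j$ and in the subsets of $[n]$ under consideration.

We run a random process with stages $\ell=1,\dots,m$. It declares some $\ell$-admissible $\ell$-classes to be {\it free at time $\ell$}. At time $0$ all good $0$-classes are free. Stage $\ell$ consists of the following steps, with independent random choices.
\begin{enumerate}
\item An $\ell$-class $\xi$ is {\it ready} if $F_\ell(\xi)$ is nonempty and all its members are free at time $\ell-1$. Each ready class is {\it selected} with probability
$$p(\xi)=\frac{\delta}{d_\ell}\,u_{\ell-1}^{\,1-|F_\ell(\xi)|}.$$
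\item Each $\ell$-admissible class $[y]_\ell$ is {\it discarded} with probability
$$1-\exp\bigl(-\delta+\delta|N_\ell(y)|/d_\ell\bigr).$$
\item An $\ell$-admissible class $[y]_\ell$ is free at time $\ell$ if $[y]_{\ell-1}$ is free at time $\ell-1$, the class $[y]_\ell$ was not discarded, and none of the classes $[y\oplus S]_\ell$, $S\in N_\ell(y)$, was selected at this stage.
\end{enumerate}
The steps are well defined by Lemma \ref{classes}(a),(b). By Lemma \ref{classes}(c) we have $p(\xi)=O(1/D)=O(\eta)$, so $p(\xi)\le1$ for small $\eta$.

\begin{lemma}\label{free}
Let $0\le\ell\le m$ and $t\ge1$. If $y_1,\dots,y_t$ are $\ell$-admissible and lie in distinct $0$-classes, then
$$\Pr\bigl([y_1]_\ell,\dots,[y_t]_\ell\text{ are all free at time }\ell\bigr)=u_\ell^{\,t}+o(1).$$
\end{lemma}
\begin{proof}
We use induction on $\ell$, for all $t$ at once. The case $\ell=0$ is trivial. Let $\ell\ge1$, and put
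$$u=u_{\ell-1},\qquad\lambda=\frac\delta{d_\ell}\sum_{i=1}^t|N_\ell(y_i)|\le\delta t.$$
Let $A$ be the event that all $[y_i]_{\ell-1}$ are free at time $\ell-1$. By induction $\Pr(A)=u^t+o(1)$.

Let $\mathcal N$ be the set of the classes $\xi=[y_i\oplus S]_\ell$, where $1\le i\le t$ and $S\in N_\ell(y_i)$. For such a class, $[y_i]_{\ell-1}\in F_\ell(\xi)$. Call $\xi$ {\it clean} if exactly one member of $F_\ell(\xi)$ lies in $[y_1]_0\cup\dots\cup[y_t]_0$, and in this case let $F^*(\xi)$ be the set of the other members. By Lemma \ref{classes}(d), at most $t^2\eta D$ pairs $(i,S)$ give a class that is not clean. A clean class determines $i$, and then it determines $S$ by Lemma \ref{classes}(a). So there are $(\lambda+o(1))d_\ell/\delta$ clean classes, and the sum of $p(\xi)$ over the other classes of $\mathcal N$ is $o(1)$.

Let $\Lambda$ be the sum of $p(\xi)$ over the clean classes that are ready. If $\xi$ is clean, then the classes $[y_1]_{\ell-1},\dots,[y_t]_{\ell-1}$ and the members of $F^*(\xi)$ lie in distinct $0$-classes, and their number is bounded, by Lemma \ref{classes}(c). The induction hypothesis gives
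$$p(\xi)\Pr(A\text{ holds and $\xi$ is ready})=\frac\delta{d_\ell}(u^t+o(1)).$$
Summing over $\xi$, we get $\E(\mathbf 1_A\Lambda)=u^t\lambda+o(1)$.

Now fix a clean class $\xi$. Apply Lemma \ref{classes}(d) to each $y_i$ and each $0$-class containing a member of $F^*(\xi)$. It shows that for all but $O(\eta D)$ clean classes $\xi'$, no $0$-class contains both a member of $F^*(\xi)$ and a member of $F^*(\xi')$. For these $\xi'$ the induction hypothesis gives
$$p(\xi)p(\xi')\Pr(A\text{ holds and $\xi,\xi'$ are ready})=\frac{\delta^2}{d_\ell^2}(u^t+o(1)).$$
There are $O(\eta D^2)$ remaining pairs $(\xi,\xi')$, and each contributes $O(D^{-2})$. Hence $\E(\mathbf 1_A\Lambda^2)=u^t\lambda^2+o(1)$, and so
\begin{equation}\label{variance}
\E\bigl(\mathbf 1_A(\Lambda-\lambda)^2\bigr)=o(1).
\end{equation}

Condition on the first $\ell-1$ stages, which determine $A$ and $\Lambda$. Since $\sum_{\xi\in\mathcal N}p(\xi)^2=O(1/D)=o(1)$, the probability that no class of $\mathcal N$ is selected is $\exp(-\Lambda)+o(1)$. Independently, the probability that none of the $t$ distinct classes $[y_i]_\ell$ is discarded is $\exp(\lambda-\delta t)$. By (\ref{variance}), the required probability is
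$$\exp(\lambda-\delta t)\,\E\bigl(\mathbf 1_A\exp(-\Lambda)\bigr)+o(1)=u^t\exp(-\delta t)+o(1)=u_\ell^{\,t}+o(1).\qedhere$$
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
For every integer $r\ge1$ and every $\eps>0$ there is $\eta>0$ with the following property. For every $n$, every local rule $M$ of size $r$ on $[n]$ and every $D>0$, there is a random family $C$ of subsets of $[n]$ such that:
\begin{enumerate}
\item $\Pr(x\in C)\le(1+\eps)/D$ for every $x\subseteq[n]$;
\item $\Pr(C\text{ covers }y)\ge1-\eps$ for every $y\subseteq[n]$ with
$$(1-\eta)D\le|M(y)|\le D\quad\text{and}\quad\deg M(y)\le\eta D.$$
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\eps<1$. Put $\delta=\eps/2$, choose $m$ with $\exp(-\delta m)\le\eps/3$, and put $\gamma=\eps/(21m^2)$. Starting from $L_1=r$, choose $T_1,L_2,T_2,\dots,L_m,T_m$ in this order, so that Lemma \ref{decoder} applies to each pair $(L_j,T_j)$ and
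\begin{equation}\label{choice}
\binom{T_j-L_j}r r!\ge(1-\gamma)T_j^{\,r},\qquad L_{j+1}\ge2r^2\gamma^{-3}T_j^{2r}.
\end{equation}
Finally, let $\eta$ be sufficiently small in terms of all these numbers. If $D<1/\eta$, then no $y$ satisfies the conditions in item 2, and we take $C=\emptyset$. So let $D\ge1/\eta$.

Choose the maps $\phi_j$ and the sets $\zeta_j$ of Subsection \ref{nested} uniformly and independently, in the order $\phi_m,\zeta_m,\dots,\phi_1,\zeta_1$. For fixed $y$, the set $v_j(y)$ is uniformly distributed given everything chosen before $\zeta_j$. Then run the process of Subsection \ref{selection}, and let $C$ be the union of all the selected classes.

\medskip
1. Fix $x$ and $\ell$. If $F_\ell(x)\ne\emptyset$, then $|B_j(x)|=L_j-r$ for $\ell\le j\le m$, by Lemma \ref{chain}. By Lemma \ref{decoder}(c), this has probability at most $\prod_{j=\ell}^m\bigl((1+\gamma)\rho_j\bigr)\le d_\ell/D$.

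Fix all $\phi_j,\zeta_j$ so that $F_\ell(x)\ne\emptyset$. By Lemmas \ref{classes}(c) and \ref{free}, the class $[x]_\ell$ is ready with probability $u_{\ell-1}^{|F_\ell(x)|}+o(1)$. So it is selected with probability $\delta(u_{\ell-1}+o(1))/d_\ell$. Therefore
$$D\Pr(x\in C)\le\delta\sum_{\ell=1}^mu_{\ell-1}+o(1)\le\frac\delta{1-\exp(-\delta)}+o(1)\le1+\delta+o(1)\le1+\eps.$$

2. Fix $y$ as in the statement. For $1\le j\le m+1$, let $H_j$ be the family of the $r$-sets $\psi_j(S)$, $S\in M_j(y)$, taken with repetitions. The family $H_{j+1}$ is determined before $\phi_j$ is chosen. Call level $j\le m$ {\it successful} if $H_{j+1}$ is nonempty, $\phi_j$ is $\gamma$-balanced for $H_{j+1}$, and $v_j(y)\in\mathcal G_j$.

If level $j$ is successful, then $H_j$ consists of all $r$-subsets of the $L_j$-set $B_j(y)$, with multiplicities that differ by a factor of at most $(1+\gamma)/(1-\gamma)\le2$. We obtain
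\begin{equation}\label{levels}
(1-\gamma)\rho_j\le\frac{|M_j(y)|}{|M_{j+1}(y)|}\le(1+\gamma)\rho_j,\qquad\deg H_j\le\frac{2r}{L_j}|H_j|.
\end{equation}
Also $\deg H_{m+1}\le2\eta|H_{m+1}|$. Suppose that all levels above $j$ are successful. By (\ref{choice}), (\ref{levels}) and the choice of $\eta$, Lemma \ref{balanced} applies to $H_{j+1}$ and $\phi_j$. Together with Lemma \ref{decoder}(a), it shows that level $j$ fails with probability at most $2\gamma$. Hence all levels are successful with probability at least $1-2m\gamma$.

Assume that this happens. Then $y$ is good, $|N_\ell(y)|\le|M_\ell(y)|\le d_\ell$ by (\ref{levels}), and $\deg N_\ell(y)\le\eta D$. So $y$ is $m$-admissible. For $\ell>1$, the family $N_\ell(y)$ contains every $S\in M_\ell(y)$ for which $\psi_{\ell-1}(S)$ is an $r$-subset of $\Omega_{\ell-1}\setminus B_{\ell-1}(y)$. Since $\phi_{\ell-1}$ is $\gamma$-balanced, (\ref{choice}) gives $|N_\ell(y)|\ge(1-\gamma)^2|M_\ell(y)|$, and this is trivial for $\ell=1$. Using (\ref{levels}) and $\eta\le\gamma$, we get
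$$|N_\ell(y)|\ge(1-\gamma)^{m+3}\rho_\ell\cdots\rho_mD\ge(1-\gamma)^{2m+3}d_\ell\ge(1-5m\gamma)d_\ell.$$
Thus $[y]_\ell$ is discarded with probability at most $5m\gamma$.

If $C$ does not cover $y$, then either some $[y]_\ell$ was discarded, or $[y]_m$ is free at time $m$. By Lemma \ref{free} with $t=1$,
$$\Pr(C\text{ does not cover }y)\le2m\gamma+5m^2\gamma+u_m+o(1)\le\frac{2\eps}3+o(1)\le\eps.\qedhere$$
\end{proof}

For rules that do not depend on $y$, the theorem says that any set of vectors of a fixed weight with no dominant coordinate almost tiles the cube by translations.

\begin{corollary}
For every $r\ge1$ and $\eps>0$ there is $\eta>0$ such that the following holds. If $H$ is a nonempty set of $r$-subsets of $[n]$ with $\deg H\le\eta|H|$, then some $C\subseteq2^{[n]}$ satisfies $|C||H|\le(1+\eps)2^n$ and $|C\oplus H|\ge(1-\eps)2^n$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} with $M(y)=H$, $D=|H|$ and $\eps/3$. Put $\alpha=|C||H|/2^n$ and $\omega=1-|C\oplus H|/2^n$. The variables $\alpha-1+\omega$ and $\omega$ are nonnegative, and their sum has expectation at most $\eps$. So both are at most $\eps$ for some outcome.
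\end{proof}

We return to Johnson graphs and now cover every vertex. Let $k=w-a+b$. A family $C$ of $k$-subsets of $[n]$ is an {\it $(a,b)$-cover} of $J(n,w)$ if it covers every $w$-subset under the rule (\ref{rule}). Put
$$D(n,w)=\binom wa\binom{n-w}b.$$
Double counting gives $|C|\ge\binom nk/D(n,w)$.

\begin{theorem}\label{johnson}
Let $a,b\ge0$ be fixed integers with $a+b\ge1$. As $\min(w,n-w)\to\infty$, the minimum size of an $(a,b)$-cover of $J(n,w)$ is
$$(1+o(1))\,\frac{\binom n{w-a+b}}{\binom wa\binom{n-w}b}.$$
\end{theorem}
\begin{proof}
Put $r=a+b$ and write the minimum size as $\mu(n,w)\binom nk/D(n,w)$. For $\kappa\ge r$, let $\bar\mu(\kappa)$ be the supremum of $\mu(n,w)$ over all pairs with $\min(w,n-w)=\kappa$. We must show that $\limsup\bar\mu(\kappa)\le1$.

First, $\bar\mu(\kappa)$ is finite. Taking complements exchanges $w$ with $n-w$ and $a$ with $b$, so it suffices to consider $w=\kappa$ and $n\to\infty$. Extend every $(w-a)$-set by each of $a+1$ pairwise disjoint $b$-sets outside it. Any $a$ given elements miss one of these $b$-sets, so we get an $(a,b)$-cover. Its size is $O(n^{w-a})$, which is the order of $\binom nk/D(n,w)$.

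Fix $0<\beta<1/10$ and put $\eps=\beta(\beta/3)^r$. Let $\kappa=\min(w,n-w)$ be sufficiently large in terms of $\beta$ and $r$, and let $D=D(n,w)$. Split $[n]$ into parts $V_1,V_2$ of sizes $n_1$ and $n_2=\lfloor\beta n\rfloor$. Call an integer $s$ {\it central} if $|s-\beta w|\le\beta\kappa/4$. For central $s$, both $s/w$ and $(n_2-s)/(n-w)$ lie in $[\beta/2,2\beta]$. Hence
$$D(n_1,w-s)\ge(1-3\beta)^rD,\qquad D(n_2,s)\ge(\beta/3)^rD,$$
and $\mu(n_2,s)\le\nu$, where $\nu=\max\{\bar\mu(\kappa'):\beta\kappa/2\le\kappa'\le2\beta\kappa\}$.

Consider the rule (\ref{rule}) on $V_1$. For central $s$, every $(w-s)$-subset of $V_1$ has exactly $D(n_1,w-s)$ moves, and each point lies in a share of at most $2r/\kappa$ of them. So Theorem \ref{main} applies to all these subsets. Take the following independent random families:
\begin{itemize}
\item for each central $s$, the family $C_s$ on $V_1$ given by Theorem \ref{main} for $\eps$ and $D(n_1,w-s)$;
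\item for each central $s$, a minimum $(a,b)$-cover $C_s^*$ of the $s$-subsets of $V_2$, moved by a uniformly random permutation of $V_2$;
\item a minimum $(a,b)$-cover $C^*$ of $J(n,w)$, moved by a uniformly random permutation of $[n]$.
\end{itemize}
Let $C$ consist of the $k$-sets $x$ that satisfy at least one of the following conditions:
\begin{enumerate}
\item $s=|x\cap V_2|$ is central and $x\cap V_1\in C_s$;
\item $s=w-|x\cap V_1|$ is central, $C_s$ does not cover $x\cap V_1$, and $x\cap V_2\in C_s^*$;
\item $x\in C^*$ and $\bigl||x\cap V_2|-\beta w\bigr|>\beta\kappa/4-r$.
\end{enumerate}
Then $C$ is an $(a,b)$-cover. Indeed, let $|y|=w$ and $s=|y\cap V_2|$. If $s$ is central, then $y$ is covered by a set of the first or the second kind, according to whether $C_s$ covers $y\cap V_1$ or not. Otherwise, any member of $C^*$ that covers $y$ is of the third kind.

Let $x$ be a uniformly random $k$-set, independent of the families above. The first condition has probability at most $(1+\eps)(1-3\beta)^{-r}/D$. The second has probability at most $\eps\nu(3/\beta)^r/D=\beta\nu/D$. The hypergeometric variable $|x\cap V_2|$ has mean within $r+1$ of $\beta w$ and variance at most $\min(k,n-k)\le\kappa+r$. So, by Chebyshev's inequality, the third condition has probability at most $\beta\mu(n,w)/D$.

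Since $C$ is always a cover, the sum of these three probabilities is at least $\mu(n,w)/D$. Thus, for all sufficiently large $\kappa$,
$$(1-\beta)\bar\mu(\kappa)\le(1+\beta)(1-3\beta)^{-r}+\beta\max_{\beta\kappa/2\le\kappa'\le2\beta\kappa}\bar\mu(\kappa').$$
As $\beta/(1-\beta)<1$, induction on $\kappa$ shows that $\bar\mu$ is bounded. Passing to the upper limit, we get
$$(1-2\beta)\limsup_{\kappa\to\infty}\bar\mu(\kappa)\le(1+\beta)(1-3\beta)^{-r}.$$
It remains to let $\beta\to0$.
\end{proof}

For $b=0$ and for $a=0$, Theorem \ref{johnson} concerns Tur\'an systems and covering designs, respectively. The case $a=b$ answers the question about covering codes. Since $J(n,w)$ and $J(n,n-w)$ are isomorphic, we may assume that $w\le n/2$.

\begin{corollary}\label{iff}
Let $e\ge1$ be fixed, let $n\to\infty$, and let $w=w(n)$ satisfy $e<w\le n/2$. The least density of an $e$-covering code in $J(n,w)$ tends to $1$ if and only if $w\to\infty$. If $w\to\infty$, then the domination number and the total domination number of $J(n,w)$ are both
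$$(1+o(1))\frac{\binom nw}{w(n-w)}.$$
\end{corollary}
\begin{proof}
An $(e,e)$-cover is an $e$-covering code, and a $(1,1)$-cover is a total dominating set. Since $\Phi_e(n,w)=(1+o(1))\binom we\binom{n-w}e$, the statements for $w\to\infty$ follow from Theorem \ref{johnson}.

Otherwise $w$ is constant on a subsequence. Put $s=w-e$. If $C$ is an $e$-covering code, then every $w$-set contains an $s$-subset of a codeword. By the bound of de Caen \cite{dC}, a family of $s$-sets with a member in every $w$-set has size at least
$$\frac{n-w+1}{n-s+1}\binom ns\Big/\binom{w-1}{s-1}.$$
So $|C|\binom ws$ is at least this number. Since $\binom ns\binom{n-s}e=\binom nw\binom ws$, the density of $C$ is at least $(1-o(1))\binom ws/\binom{w-1}{s-1}=w/(w-e)-o(1)$.
\end{proof}

A covering code of density $1+o(1)$ covers almost every vertex exactly once, but the spectrum can force it to cover some vertices many times. The eigenvalues of $J(n,w)$ are $(w-i)(n-w-i)-i$, $0\le i\le w$, see \cite{Del}. For $n=4w$ they all differ from $-1$ by at least $w-1$. So for a $1$-covering code $C$ of density $1+o(1)$ in $J(4w,w)$, the number of codewords in a random ball has variance at least $(w-1)^2\operatorname{Var}(\mathbf 1_C)=1/3+o(1)$. This number is at least $1$ and has mean $1+o(1)$, so its maximum tends to infinity.

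The parameters in (\ref{choice}) grow very quickly, and the proof gives no useful rate of convergence. The true order of the error term in Corollary \ref{iff} remains to be determined, already for $e=1$.

\end{document}
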